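\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\FF}{\mathrm{FF}_v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{A Single Fire Fighter: Critical Speed and Optimal Containment Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A fire grows from the unit disk at unit speed. One fire fighter, moving at speed at most $v$ over unburnt ground, leaves a barrier behind her. Klein, Langetepe and Levcopoulos asked what speed she needs and which way she should take. They showed that the curve $\FF_v$, which follows the fire's boundary, succeeds for $v>v_c=2.6144\ldots$, and that spiralling curves need $v>1.618\ldots$. We prove two results.

First, no trajectory at all contains the fire at speed $v\le v_c$. The fighter may start anywhere, reverse her sense of rotation, and cross or retrace her barrier.

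Second, as $v$ decreases to $v_c$, the least possible containment time and the least possible radius of the burnt region are both $\Theta(\exp(\kappa/\sqrt{v-v_c}))$, with an explicit constant $\kappa\approx4.111$. Curve $\FF_v$ attains both bounds, so it is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

How fast must barriers be built to stop a spreading fire? For graphs this question has a large literature; see the survey~\cite{FM}. In the plane it was posed by Bressan~\cite{B}, who allows work at many places at once, at total speed $v$. He showed that $v>2$ is sufficient and $v>1$ is necessary. Recently the lower bound was raised to $1.5$ by Schmidt~\cite{S} and to $1.6262\ldots$ by Bressan and Talamini~\cite{BT}. A half-plane variant is studied in~\cite{KKKLS}.

A single fighter can only work where she stands. Bressan et al.~\cite{BBFJ} found a strategy for her at every speed $v>v_c=2.6144\ldots$. Klein, Langetepe and Levcopoulos~\cite{KLL} analyzed the curve $\FF_v$ that results if she stays on the fire's boundary. It contains the fire for $v>v_c$, after a number of rounds that tends to infinity as $v\to v_c$. They also proved that curves visiting the four half-axes in cyclic order, at increasing distances, need a speed above the golden ratio. Bianchini and Zizza~\cite{BZ} obtained the sharp bound $v>v_c$, with the help of numerical computations, for simple, locally convex spirals along which the fire's arrival time increases. For unrestricted trajectories these results leave the critical speed between $1.6262$ and $2.6145$.

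In this paper we close the gap, and we determine the price of a speed just above the threshold. We show that every successful fighter lets the fire spread to distance
\[
\Omega\Big(\exp\frac{\kappa}{\sqrt{v-v_c}}\Big),\qquad \kappa\approx 4.111,
\]
and that none exists for $v\le v_c$ (Theorem~\ref{low-theo}). The length of $\FF_v$ is of this same order (Theorem~\ref{up-theo}).

For the lower bound we follow a fan of unblocked fire rays whose directions fill three quarters of the circle. Whenever the fighter blocks rays at one end, we add new ones at the other. Two potentials, one for each sense of rotation, weigh the lead of the rays over the fighter against the detours that her barrier will force on the fire. No motion of hers decreases either of them. When the fan turns, the potential for that sense of rotation grows exponentially, and a reflection argument restores the other one. The proof needs no computer; the numbers in it are values of elementary expressions in one constant.

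Our only restriction is that the fighter does not step on burnt ground. We do not treat a fireproof fighter, or Bressan's model with several building sites, and we do not determine the optimal constant factor.

\section{Acknowledgement}
Curve $\FF_v$ and its characteristic equation are taken from~\cite{KLL}; the description by a delay equation is the one used in~\cite{BZ}. Pairing a solution with a solution of the adjoint equation is a standard device for delay equations~\cite{HV}. Our fans are relatives of the shortest path funnels of~\cite{LP}.

\section{The barrier curve $\FF_v$}

\subsection{The model}
Let $o$ be the origin, $e_\theta=(\cos\theta,\sin\theta)$, $n_\theta=e_{\theta+\pi/2}$, and $x_+=\max(x,0)$. A \emph{trajectory} is a $v$-Lipschitz map $p:[0,T]\to\mathbb R^2$ with $|p(0)|\ge1$. The barrier at time $t$ is $\Gamma(t)=p([0,\min(t,T)])$. A point is \emph{burnt} at time $t$ if it is the endpoint of a $1$-Lipschitz path $x:[0,t]\to\mathbb R^2$ with $|x(0)|<1$ and $x(\tau)\notin\Gamma(\tau)$ for all $\tau$. We require that $p(t)$ is not burnt before time $t$. Points of the barrier never burn, so the fighter may revisit them.

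The trajectory \emph{contains the fire} if the supremum $\rho$ of $|x|$ over all points ever burnt is finite. Then these points lie in the convex hull of $\Gamma(T)$, so that
\begin{equation}\label{rhoT}
\rho\le vT .
\end{equation}

\subsection{The characteristic equation}
Let $\alpha=\cos^{-1}(1/v)$ and $L=2\pi+\alpha$. Both of our bounds come from the equation
\begin{equation}\label{char}
\cos\alpha-z\sin\alpha=e^{-zL},
\end{equation}
which is the equation studied in~\cite{KLL}, with $Z=e^{-zL}$. For $x=L(\cot\alpha-z)$ near $1$ it reads
\[
x-1-\ln x=\chi(\alpha):=L\cot\alpha+\ln\frac{\sin\alpha}{L}-1 .
\]
The critical speed belongs to the zero $\alpha_c=1.17830\ldots$ of $\chi$. There, (\ref{char}) has the double root $c$ below. We put
\[
L_c=2\pi+\alpha_c,\qquad c=\cot\alpha_c-1/L_c\approx0.27995,\qquad s=e^{-c\pi/2}\approx0.64420 .
\]
One has $\chi'(\alpha_c)=-L_c(1+c^2)$ and $d\alpha/dv=1/(v^2\sin\alpha)$. For $v$ slightly above $v_c$ we get two roots $x=1\pm i\sqrt{-2\chi}+O(\chi)$. They give roots $z=c_v\pm i\beta$ of~(\ref{char}) with $c_v=c+O(v-v_c)$ and $\beta=\sqrt{-2\chi}/L+O(v-v_c)$. Hence
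\begin{equation}\label{kappa}
\frac{\pi c_v}{\beta}=\frac{\kappa}{\sqrt{v-v_c}}+O(1),\qquad
\kappa:=\pi c\,v_c\sqrt{\frac{L_c\sin\alpha_c}{2(1+c^2)}}\approx4.111 .
\end{equation}
By~(\ref{char}), the function
\begin{equation}\label{mu}
\mu(x):=e^{-c_vx}\sin\beta x\quad\text{satisfies}\quad \mu'(x)\sin\alpha=\mu(x+L)-\mu(x)\cos\alpha .
\end{equation}

\subsection{The closing time}
Parameterize $\FF_v$ by the direction $\theta\ge0$ of its free string, the last segment of the fire's shortest path to the fighter. Let $r(\theta)$ be the length of the string and $l(\theta)$ the length of the barrier built so far. We use the following facts from~\cite[Section~3]{KLL}; see~\cite[Section~1.1]{BZ} for this parameterization. On $[0,L]$ we have $0<r\le e^{L\cot\alpha}$. As long as $r>0$,
\begin{equation}\label{string}
l'=r/\sin\alpha,\qquad\text{and}\qquad l(\theta-L)+r(\theta)=l(\theta)\cos\alpha\quad\text{for }\theta\ge L .
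\end{equation}
At the first zero $\theta_e$ of $r$, the fire is contained.

\begin{theorem}\label{up-theo}
As $v$ decreases to $v_c$, curve $\FF_v$ contains the fire in time $O(\exp(\kappa/\sqrt{v-v_c}))$.
\end{theorem}
\begin{proof}
By~(\ref{string}), $r'(\theta)\sin\alpha=r(\theta)\cos\alpha-r(\theta-L)$. Together with~(\ref{mu}) this shows that, for every $b$,
\[
J_b(\theta)=\mu(\theta-b)\,r(\theta)\sin\alpha-\int_{\theta-L}^{\theta}\mu(x+L-b)\,r(x)\,dx
\]
is constant between $L$ and $\theta_e$. We have $J_L(L)<0$. If $r$ stayed positive up to $L+\pi/\beta$, then $J_L(L+\pi/\beta)$ would be positive. Thus $\theta_e\le L+\pi/\beta$.

If $\theta_e\le4L$ then $l(\theta_e)=O(1)$. Otherwise take $b=3L$. Then $J_b(L)=O(\beta)$. In $J_b(\theta_e)$ only the integral remains, and the argument of $\mu$ lies in $[L,\pi/\beta-L]$, where $\mu\ge e^{-\pi c_v/\beta}\sin\beta L$. Hence $l(\theta_e)-l(\theta_e-L)=O(e^{\pi c_v/\beta})$. By~(\ref{string}) this difference equals $(1-\cos\alpha)\,l(\theta_e)$, and~(\ref{kappa}) completes the proof. \qed
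\end{proof}

\section{Fans of fire rays}

From now on we fix a trajectory that contains the fire. The points of $B(t)=\Gamma(t)\cup\{o\}$ are called \emph{obstacles}.

\subsection{Definitions}
A \emph{fan} on an interval $[\theta_0,\theta_1]$ consists of a real function $m$ and a function $X$ with values in the plane, such that
\[
dX=e_\theta\,dm ,
\]
and such that $m$ is nonincreasing up to some $\theta^*\in[\theta_0,\theta_1]$ and nondecreasing afterwards. We take $m$ continuous at $\theta_0$ and $\theta_1$. At a jump it equals one of its one-sided limits, at $\theta^*$ the smaller one.

One should think of fire leaving the \emph{root} $X(\theta^*)$ at time $m(\theta^*)$. As $\theta$ grows from $\theta^*$ to $\theta_1$, the point $X(\theta)$ traces a left-turning curve, the \emph{left arm}; jumps are filled by segments. As $\theta$ falls to $\theta_0$, it traces the right-turning \emph{right arm}. \emph{Route} $\theta$ runs at unit speed along an arm to $X(\theta)$, and then along \emph{ray} $\theta$, where its position at time $\tau\ge m(\theta)$ is
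\[
\Psi(\theta,\tau)=X(\theta)+(\tau-m(\theta))\,e_\theta .
\]
The map $\Psi$ is continuous. Routes $\theta_0$ and $\theta_1$ are the \emph{right} and \emph{left edge} of the fan. Its \emph{interior} is $U=\Psi(D)$, where
\[
D=\{(\theta,\tau):\ \theta_0<\theta<\theta_1,\ \tau>\max(m(\theta-),m(\theta+))\}.
\]
The boundary of $D$ is mapped onto the two edges. For a point $q$ let
\[
\lambda_q(\theta)=\ip{X(\theta)-q}{n_\theta},\qquad\text{so that}\qquad \lambda_q'(\theta)=\ip{q-X(\theta)}{e_\theta}
\]
almost everywhere. We say that $q$ is \emph{right of line} $\theta$ if $\lambda_q(\theta)\ge0$, and \emph{left of line} $\theta$ if $\lambda_q(\theta)\le0$.

The fan is \emph{burning} at time $t$ if the following hold.
\begin{itemize}
\item[](B1) All values of $X$ are obstacles, and $U$ contains no obstacle.
\item[](B2) $m(\theta^*)<t$.
\item[](B3) For $(\theta,\tau)\in D$, the geodesic distance from $o$ to $\Psi(\theta,\tau)$ in $\mathbb R^2\setminus\Gamma(t)$ is at most $\tau+1$.
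\end{itemize}
The fighter \emph{meets} an edge at time $t$ if this edge passes through $p(t)$ at a time $\tau\ge t$.

\subsection{Structural properties}

\begin{lemma}\label{side-lem}
(i) A point $q$ lies in $U$ if and only if $\lambda_q(\theta)<0<\lambda_q(\theta')$ for some $\theta<\theta'$. In particular, $U$ is open.

(ii) Assume (B1). A point where the right arm has direction $w$ is right of all lines $\theta\le w$. A point where the left arm has direction $w$ is left of all lines $\theta\ge w$. Both statements apply to the root, with $w=\theta^*$.
\end{lemma}
\begin{proof}
(i) If $q=\Psi(w,\tau)$ with $(w,\tau)\in D$, then $\lambda_q(w)=0$, and $\lambda_q'>0$ near $w$. For the converse let $\tau_q=m+\ip{q-X}{e_\theta}$. Then $\tau_q'=-\lambda_q$ and $\tau_q''=m-\tau_q$. So $\tau_q$ attains its maximum $\tau$ over $[\theta,\theta']$ at an inner point $w$, and $q=\Psi(w,\tau)$. On both sides of $w$ this interval contains points with $\tau_q''<0$, hence with $m<\tau$. Between two such points $m$ is at most the larger of its two values. Thus $(w,\tau)\in D$.

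(ii) Let $q=X(w\pm)$ lie on the right arm, and let $\theta$ decrease from $w$. Then $\lambda_q$ is zero while $X$ stays at $q$, and it becomes positive as soon as $X$ moves on. As $q\notin U$, it cannot be negative at a smaller $\theta$. The other points of the arm are convex combinations of $X(w-)$ and $X(w+)$. The left arm is symmetric. \qed
\end{proof}

The next lemma is the only place where we use that the fighter avoids burnt ground.

\begin{lemma}\label{meet-lem}
Let a fan be burning at time $t\le T$.

(i) At some time $t'\in[t,T]$ it is still burning, and the fighter meets one of its edges.

(ii) Let $Z$ be the set of obstacles left of line $\theta_1$, and $0<\eps<1$. The fan extends to a burning fan on $[\theta_0,\theta_1+\eps]$ whose new values of $X$ lie in $Z$ and prolong the left arm.
\end{lemma}
\begin{proof}
The map $\Psi$ pulls the Euclidean metric back to $d\tau^2+(\tau-m)^2d\theta^2$. So, by climbing in $D$ close to the graph of $m$, we can push any route into $U$ at an arbitrarily small cost in length. Hence, given (B1), it suffices to have (B3) for some points of $D$ arbitrarily close to $(\theta^*,m(\theta^*))$.

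(i) Let $t'\le T$ be the last time with $\Gamma(t')\cap U=\emptyset$. A path from $o$ of length less than $t+1$ that avoids $\Gamma(t)$ is burnt before time $t$, so it avoids the barrier forever. By (B2) and the remark above, the fan is burning at time $t'$. As $U$ is unbounded and the fire is contained, $t'<T$. Thus the fighter visits points $\Psi(\theta,\tau)$ with $(\theta,\tau)\in D$ arbitrarily soon after $t'$. They have $\tau\ge t'$, since all others are burnt. Their limit $p(t')$ is not in $U$, so it lies on an edge, with $\tau\ge t'$.

(ii) For $\theta_1<\theta\le\theta_1+\eps$ let $X(\theta)$ be a point of $Z$ minimizing $\ip{\cdot}{n_\theta}$. This continues the left arm counterclockwise along the convex hull of $Z$. The new part of the interior lies left of line $\theta_1$ and outside this hull, so it contains no obstacle. Now (B3) follows from the remark. \qed
\end{proof}

\section{Two potentials}

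\subsection{Definitions}
Let $a=3\pi/2$. We work with fans on intervals of length $a$, and we rotate coordinates to make the interval $[0,a]$. At time $t$, with the fighter at $p$, put $y(u)=t-m(u)$ and define the \emph{lead} of ray $u$ by
\[
F(u)=y(u)+\ip{X(u)-p}{e_u}.\qquad\text{Then}\quad F'=\lambda_p,\quad F''=y-F .
\]
The fire moves at unit speed. So, if route $u$ passes through $x$ at time $\tau$, then
\begin{equation}\label{lead}
F(u)\le t-\tau+\ip{x-p}{e_u}.
\end{equation}

Next we measure the part of the barrier that the fire has yet to go around. Let $Z_0$ be the set of obstacles right of line $0$, and $Z_a$ the set of those left of line~$a$. The root lies in both. Let $h_i(u)=\max_{q\in Z_i}\ip{p-q}{n_u}_+$ for $i\in\{0,a\}$, and define $k$ on $[a,2a]$ by
\[
k=h_a\text{ on }[a,2\pi],\qquad k=\min(h_0,h_a)\text{ on }[2\pi,\tfrac{5\pi}2],\qquad k=h_0\text{ on }[\tfrac{5\pi}2,2a].
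\]
The pieces agree, because $h_0(2\pi)$ and $h_a(5\pi/2)$ equal the maxima over all obstacles. We have
\begin{equation}\label{ends}
k(a)=(-F'(a))_+,\qquad k(2a)=F'(0)_+ .
\end{equation}
Let $R$ be the largest distance from $p$ to an obstacle. Then $F$, $F'$ and $k$ are $R$-Lipschitz, and $k\le R$.

A \emph{weight} is a smooth, positive, decreasing function $f$ on $[0,2a]$ with $f(0)=1$. Let $\Lambda=0.01$, and let $\zeta_0\in(0,\frac12]$ be an absolute constant to be fixed in Section~\ref{low-sec}. Our potentials are
\begin{align*}
K^+&=F(0)+\int_0^af(u)F'(u)\,du-\int_a^{2a}f(u)k(u)\,du-\Lambda\,(F'(0)-\zeta_0)_+,\\
K^-&=F(a)-\int_0^af(a-u)F'(u)\,du-\int_a^{2a}f(3a-u)k(u)\,du-\Lambda\,(-F'(a)-\zeta_0)_+ .
\end{align*}
The reflection that maps direction $u$ to $a-u$ exchanges them. The first two terms of $K^+$ form the \emph{mean lead} $\int F\,d\nu$, where $\nu$ is the probability measure on $[0,a]$ with density $-f'$ and an atom $f(a)$ at $a$. Let
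\[
M=(M_1,M_2)=\int e_u\,d\nu=e_0+\int_0^af(u)\,n_u\,du .
\]

We write $K^\pm_*$ for the weight $e^{-cu}$, and $K^\pm_\varphi$ for the weight of \emph{phase} $\varphi$,
\[
f_\varphi(u)=\frac{\mu(\varphi+u)}{\mu(\varphi)}=e^{-c_vu}(\cos\beta u+\cot\beta\varphi\,\sin\beta u),\qquad N-2\pi\le\varphi\le\frac\pi\beta-N+2\pi .
\]
Here $N$ is a large constant. By $o(1)$ we denote quantities that become uniformly small if first $N$ is chosen large, and then $v$ close to $v_c$. The letters $C,\eta,\eta_1,\eta_2$ denote positive absolute constants. Since $|\beta\cot\beta\varphi|\le1/(N-2\pi)$, we have $f_\varphi=e^{-cu}+o(1)$ in the $C^1$ norm, and $\partial f_\varphi/\partial\varphi=o(1)$. Hence
\begin{equation}\label{pert}
|K^\pm_\varphi-K^\pm_*|=o(1)R,\qquad |K^\pm_\varphi-K^\pm_\psi|=o(1)R\,|\varphi-\psi| .
\end{equation}
For the weight $e^{-cu}$ we get $M=\frac{c-s^3}{1+c^2}\,(c,1)$, where $c-s^3\approx0.0126$. So all our weights satisfy
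\begin{equation}\label{M}
M_1>0,\qquad M_2>0,\qquad |M|<0.013 .
\end{equation}

\subsection{The fighter moves}

\begin{lemma}\label{move-lem}
While the fan is kept fixed, $K^+_\varphi$ and $K^-_\varphi$ do not decrease in time.
\end{lemma}
\begin{proof}
Let $l$ be arc length along the trajectory, and $\omega$ its direction. Over a time interval of length $\Delta t$, the mean lead grows by $\Delta t-\int\ip{M}{e_\omega}\,dl$. Each $k(u)$ grows by at most $\int(\sin(\omega-u))_+\,dl$; this bound also covers the new obstacles. And $F'(0)$ grows by at most $\int(-\sin\omega)_+\,dl$. So it suffices to prove
\[
P(\omega):=\ip{M}{e_\omega}+I(\omega)+\Lambda(-\sin\omega)_+\le\frac1v,\qquad I(\omega):=\int_a^{2a}f(u)(\sin(\omega-u))_+\,du .
\]
For $\omega\in[2\pi,5\pi/2]$ we have $P(\omega)=\cos\omega+\int_0^\omega f(u)\sin(\omega-u)\,du$, so that $P''=f-P$. For $f(u)=e^{-zu}$ this expression equals
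\[
\frac{e^{-z\omega}+z^2\cos\omega+z\sin\omega}{1+z^2}.
\]
If $z$ solves~(\ref{char}), it has value $\cos\alpha$ and derivative $0$ at $\omega=L$. Now $f_\varphi$ is a combination of two such exponentials, with coefficients of sum $1$. Hence $P(L)=1/v$ and $P'(L)=0$ hold exactly. Moreover,
\[
(1+c^2)P''(\omega)=c^2e^{-c\omega}-c^2\cos\omega-c\sin\omega+o(1)<0
\]
on this interval, so $P$ has its maximum at $L$.

For the other directions we first take $f=e^{-cu}$. If $\omega\in[5\pi/2,7\pi/2]$, integrating over all of $[\omega-\pi,\omega]$ gives $I\le s^3(1+s^2)/(1+c^2)<0.351$. If $\omega=a+x$ with $x\in[0,\pi/2]$, then $I\le s^3(2-\cos x-\sin x)\le s^3<0.351$. So in both ranges
\begin{equation}\label{slack}
|M|+I(\omega)+\Lambda<0.374+o(1)<0.38<1/v .
\end{equation}
This proves the claim for $K^+$, and $K^-$ is symmetric. \qed
\end{proof}

\begin{lemma}\label{start-lem}
At some time $t_0\le T$ there is a burning fan with $K^+_N\ge1$ and $K^-_N\ge1$.
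\end{lemma}
\begin{proof}
Let $t_0$ be the first time at which the barrier subtends the angle $\pi/2$ at $o$. After a rotation, $\Gamma(t_0)$ lies in the quadrant $\{x_1\ge0,\ x_2\le0\}$ and touches both of its sides. The fan $X\equiv o$, $m\equiv-1$ on $[0,a]$ is burning. Its mean lead is $t_0+1-\ip{p(0)}{M}-\int\ip{M}{e_\omega}\,dl$. The coordinates of $p(0)$ are at most $\int(-\cos\omega)_+\,dl$ and $-\int\sin\omega\,dl$, respectively.

For each $u\in[a,2a]$, one of the two touching points $q$ has $\ip{q}{n_u}\le0$. So the obstacle $o$ can be ignored, and $k(u)\le\int(\sin(\omega-u))_+\,dl$. By~(\ref{ends}) and~(\ref{M}),
\[
K^+_N\ge t_0+1-\int\big(P(\omega)+M_1(-\cos\omega)_+-M_2\sin\omega\big)\,dl .
\]
On $[2\pi,5\pi/2]$ the integrand is at most $P\le1/v$. Elsewhere it is at most $M_1+I+\Lambda<1/v$, by~(\ref{slack}). Thus $K_N^+\ge1$, and $K_N^-$ is symmetric. \qed
\end{proof}

\subsection{The fan turns}
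When the fighter meets the right edge, we \emph{turn} the fan by a small angle $\eps$: we extend it to $[0,a+\eps]$ by Lemma~\ref{meet-lem}(ii), and restrict it to $[\eps,a+\eps]$. Time stands still during a turn. The number $\eps$ is chosen last, and the constants in $O(\eps)$ and $O(\eps^2)$ may depend on the trajectory. They are uniform over all burning fans, because an arm is a convex arc in a disk of radius $R$ that turns by at most $a$, and so has length at most $CR$. Let
\[
\zeta(\varphi)=\zeta_0\,\big(1+\mu(N)/\mu(\varphi)\big).
\]

\begin{lemma}\label{turn-lem}
Suppose the fighter meets the right edge of a burning fan with $K^+_\varphi\ge\zeta(\varphi)$. Then the turned fan is burning. Its potentials $\tilde K^\pm$ satisfy $\tilde K^+_{\varphi+\eps}\ge\zeta(\varphi+\eps)$ and, for any phases $\psi$ and $\psi-\eps$,
\begin{equation}\label{passive}
\frac{\mu(\psi-\eps)}{\mu(\psi)}\tilde K^-_{\psi-\eps}-K^-_\psi\ \ge\ \int_a^{a+\eps}\Big(-f_\psi'(0)\,F-\Lambda(F-y)\,\mathbf 1_{F'<-\zeta_0}\Big)du-O(\eps^2).
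\end{equation}
If she does not meet the new right edge, then she is within $O(\eps)$ of a point that ray $\eps$ passes at a time $\tau\ge t$. This is the case whenever $\theta^*\le\eps$.
\end{lemma}
\begin{proof}
Let $w\in[0,\theta^*]$ be the direction of the edge at $p$. Then $F'(w)=0$. By~(\ref{lead}) and Lemma~\ref{side-lem}(ii), $F(0)\le0\le F'(0)$.

\smallskip\noindent\emph{The root.} Let $r=\ip{p-X(\eps+)}{e_\eps}=y(\eps+)-F(\eps)$. If $w\le\eps$, then $F(\eps)\le O(\eps)$ and $F'(\eps)=O(\eps)$.

If $\theta^*>\eps$, the root is kept, and the new fan is burning. Either $w>\eps$ and the fighter meets the new edge, or $w\le\eps$ and $r\ge0$.

If $\theta^*\le\eps$, the new root is $X(\eps+)$. The new mean lead is at least $\zeta_0-O(\eps)$. By~(\ref{lead}) and~(\ref{M}) it is at most
\[
y(\eps+)-rM_1+O(\eps)\le(1-M_1)\,y(\eps+)+O(\eps).
\]
Hence $y(\eps+)\ge\zeta_0/2$, which gives (B2), and $r\ge\zeta_0/3$. As $p\notin U$, the fighter is not on ray $\eps$. These observations also prove the last two sentences of the lemma.

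\smallskip\noindent\emph{The obstacles.} We keep the old coordinates, so the new function $\tilde k$ lives on $[a+\eps,2a+\eps]$. We claim that $\tilde k\le k$ on $[a+\eps,2a]$, outside a bounded number of intervals of length $O(\eps)$. On those intervals $\tilde k\le k+O(\eps)$ follows by Lipschitz continuity.

An obstacle that joins $Z_a$ lies on a line $\theta\in(a,a+\eps]$, behind $X(\theta)\in Z_a$. For $u\in[a+\eps,5\pi/2]$ it contributes no more to $h_a(u)$ than $X(\theta)$ does.

By Lemma~\ref{side-lem}(i), an obstacle that joins $Z_0$ lies on line $\eps$, and not beyond the farther one, $\bar X$, of the points $X(\eps\pm)$. For $u\in[2\pi+\eps,2a]$ it contributes no more to $h_0(u)$ than $\bar X$ does. If $\bar X$ is on the old right arm, it is in $Z_0$ already. Otherwise it is the new root, and $\ip{p-\bar X}{n_u}=-r\sin(u-\eps)+O(\eps)$ with $r\ge\zeta_0/3$. This is negative unless $u$ is within $O(\eps)$ of $2\pi$ or $3\pi$. The claim follows.

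\smallskip\noindent\emph{The potentials.} Let $f=f_\varphi$ and $\gamma=-f'(0)=c+o(1)$. By the claim and~(\ref{ends}),
\begin{align*}
f(\eps)\tilde K^+_{\varphi+\eps}-K^+_\varphi\ \ge\ &\int_0^\eps\big(-\gamma F-f(2a)F'_+-\Lambda F''\,\mathbf 1_{F'>\zeta_0}\big)du\\
&+\eps f(a)\big(F'(a)+k(a)\big)-O(\eps^2),
\end{align*}
and $F'(a)+k(a)\ge0$. Where $F'(u)\le\zeta_0$, the integrand is at least $-f(2a)\zeta_0-O(\eps)$. Where $F'(u)>\zeta_0$, we have $u<w$. Let $u+x$ be the direction of the arm at a point between $p$ and $X(u)$. Integrating over this piece by arc length, we get
\[
F(u)\le-\int(1-\cos x)\,dl,\qquad F'(u)=\int\sin x\,dl,\qquad F''(u)=-\int\cos x\,dl .
\]
So the integrand is at least $\int(\gamma-(\gamma-\Lambda)\cos x-f(2a)\sin x)\,dl$. This is nonnegative, because $2c\Lambda-\Lambda^2>0.0054$ and $s^{12}<0.0052$ imply $(\gamma-\Lambda)^2+f(2a)^2<\gamma^2$. Altogether,
\[
f(\eps)\tilde K^+_{\varphi+\eps}\ge\zeta(\varphi)-0.08\,\zeta_0\eps\ge\zeta(\varphi)-(1-f(\eps))\zeta_0=f(\eps)\,\zeta(\varphi+\eps).
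\]
The same computation for $K^-$, with $f=f_\psi$, gives~(\ref{passive}) with the additional terms
\[
\eps f(a)\big(F'(0)-k(2a)\big)+\eps f(2a)k(a)-\eps\gamma\Lambda(-F'(a)-\zeta_0)_+
\]
on the right. Their sum is nonnegative, by~(\ref{ends}), $F'(0)\ge0$ and $\gamma\Lambda<f(2a)$. \qed
\end{proof}

\subsection{The fighter blocks a ray}
Call a point $p$ \emph{blocking} if ray $0$ passes it at a time $\tau\ge t$. The next two lemmas concern a burning fan and any blocking point $p$, which need not be an obstacle. All quantities are computed with respect to $p$, and we move the origin of coordinates to $p$. Put
\[
\Phi=\max F,\qquad g=-F(0)\ge0,\qquad d=\ip{X(a)}{e_a}=F(a)-y(a).
\]
Thus $X(a)=(F'(a),-d)$. The first lemma passes from one sense of rotation to the other. Its proof is given in Subsection~\ref{mirror-sec}.

\begin{lemma}\label{mirror-lem}
At a blocking point,
\[
sK^-_*\ \ge\ K^+_*+0.001\,\Phi-0.36\,F(a)_++\big(0.07\,d-0.09\,F'(a)_+\big)_+ .
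\]
\end{lemma}

\begin{lemma}\label{size-lem}
If $K^+_\varphi\ge0$ at a blocking point $p$, then the following hold.

(i) $\Phi\ge\eta R$.

(ii) Every point that the left edge passes at a time $\tau\ge t$ has distance at least $\eta R$ from $p$.

(iii) $K^+_\varphi\le2\rho$.
\end{lemma}

Both proofs use the measure $\sigma=|X(0)|\delta_0-dm$ on $[0,a]$, where $\delta_0$ is the unit mass at $0$. Its positive part lives on $[0,\theta^*]$ and records, by direction, the length of the right edge from the root to $p$. Its negative part lives on $[\theta^*,a]$ and does the same for the left arm. Let $V_u(w)=1-\cos(u-w)$ for $w\le u$, and $V_u(w)=0$ for $w>u$. Then
\begin{equation}\label{rep}
X(u+)=-\int_{[0,u]}e_w\,d\sigma(w),\qquad F(u)=-g+\int V_u\,d\sigma .
\end{equation}

\begin{proof}[of Lemma~\ref{size-lem}]
(i) We have $\int(-F)_+\,d\nu+\int fk\le\Phi$. We may assume $\Phi\le R$; let $\delta=\sqrt{\Phi R}$. By Lipschitz continuity, $|F|\le C\delta$ and $k\le C\delta$. Every $q\in Z_0\cap Z_a$ satisfies
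\[
-k(a)\le q_1\le k(5\pi/2),\qquad -k(2\pi)\le q_2\le0,
\]
hence $|q|\le C\delta$. Applied to the root, this gives $y(\theta^*)\le C\delta$. Also $y(0)\ge F(0)$ and $y(a)\ge F(a)-k(2\pi)$. So both arms have length at most $C\delta$, and $|X|\le C\delta$. By Lemma~\ref{side-lem}(i), an obstacle outside $Z_0\cap Z_a$ lies on the same side of all four lines $0,\pi/2,\pi,a$. It, too, has norm at most $C\delta$. Thus $R\le C\delta$.

(ii) Let $z$ be such a point, with $|z|\le R$, and let $b$ be the direction of the edge at $z$. By~(\ref{lead}), $F\le|z|$ on $[b,a]$. We show that
\begin{equation}\label{far}
F\le C(|z|/\delta+\delta R)\quad\text{on }[0,b],\qquad\text{for every }\delta\in(0,1).
\end{equation}
With (i) and a small absolute $\delta$ this proves (ii), after decreasing $\eta$.

On $[0,b]$ the roles of $p$ and $z$ are symmetric, up to an error $|z|$ in $F$. So we may assume $\theta^*\le b/2\le3\pi/4$. Let $\sigma^+$ and $\sigma^-$ record, by direction, the lengths of the edges from the root to $p$ and to $z$. Their masses are at most $CR$. We have $z=\int e_w\,d(\sigma^--\sigma^+)$, and $F(u)\le\int V_u\,d(\sigma^+-\sigma^-)$ for $u\le b$.

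Suppose $b-\theta^*\ge\pi+\delta$. The root is left of line $b$, which contains $z$. This gives $\int\sin(w-b)\,d\sigma^+\le|z|$. The integrand is at least $\sin\delta$, so $F\le2|z|/\sin\delta$.

Otherwise, projecting $z$ on $n_{\theta^*}$ shows $\int|\sin(w-\theta^*)|\,d(\sigma^++\sigma^-)\le|z|+C\delta R$. The difference $V_u(w)-V_u(\theta^*)\cos(w-\theta^*)$ is at most $C|\sin(w-\theta^*)|$ in absolute value if $|w-\theta^*|\le3\pi/4$. For the remaining $w\in[0,b]$, which $\sigma^+$ does not charge, it is nonnegative. Hence $F(u)\le2|z|+C(|z|+\delta R)$, and~(\ref{far}) follows.

(iii) The root $S$, and the position of route $u$ at time $t$, lie in the closure of the burnt region. By~(\ref{lead}), $F(u)\le2\rho+\ip{S}{e_u}$. So the mean lead is at most $2\rho+0.013|S|$. On the other hand, $k(u)\ge\ip{-S}{n_u}_+$ gives $\int fk\ge f(2a)(2-\sqrt2)|S|\ge0.04|S|$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{mirror-lem}}\label{mirror-sec}
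Of the three properties of a burning fan we use only (B1). Adding a constant to $m$ lowers $F$, $\Phi$ and $K_*^\pm$ by this constant, and does not change $d$ or $F'$. As $1-s+0.001<0.36$, we may therefore assume $F(a)\le0$. Define
\[
Q(u)=2s^2\big(\cosh c(u-\pi)-1\big),\qquad W(u)=e^{-cu}-e^{-c(5\pi-u)},
\]
and $H(w)=\int_w^aQ(u)\sin(u-w)\,du$. By~(\ref{rep}), $\int_0^aQF'=\int H\,d\sigma$. The definition of the potentials now yields, for $E:=sK_*^--K_*^+$,
\begin{equation}\label{E0}
E\ge(2s^2-s)|F(a)|+(1-2s^2)g-\int H\,d\sigma+\int_a^{2a}Wk-s\Lambda(-F'(a))_+ .
\end{equation}
We need four integrals:
\begin{align*}
W_1&:=\int_0^{\pi/2}W(a+x)\cos x\,dx=\frac{cs^3+s^4-s^6+cs^7}{1+c^2}\in(0.174,\,0.175),\\
W_2&:=\int_0^{\pi/2}W(a+x)\sin x\,dx=\frac{s^3-cs^4-cs^6-s^7}{1+c^2}\in(0.141,\,0.143),\\
H(0)&=\frac{1-cs+cs^3+s^4}{1+c^2}-2s^2\in(0.159,\,0.160),\\
H(\tfrac\pi2)&=\frac{2(s+s^3)}{1+c^2}-4s^2\in(0.030,\,0.031).
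\end{align*}
Since $H''+H=Q\ge0$, the maximum principle gives
\begin{equation}\label{H}
H(w)\le0.160\cos w+0.031\sin w\qquad\text{on }[0,\pi/2].
\end{equation}
On $[\pi/2,a]$ we have $H\le2Q(a)=2(s+s^3-2s^2)<0.164$. So $H\le0.164$ on all of $[0,a]$.

\medskip\noindent{\bf Claim 1.} If $Y$ lies in the convex hull of $Z_a\cup\{p\}$, then $\int_a^{2a}Wk\ge-W_1Y_1-W_2Y_2$.

\begin{proof}
On $[a,2\pi]$ we have $W>0$ and $k(u)\ge\ip{-Y}{n_u}$, which gives the right-hand side. The function $W$ is odd about $5\pi/2$, and positive before it. So it remains to show $k(5\pi/2+x)\le k(5\pi/2-x)$ for $x\in[0,\pi/2]$. The two sides are taken in the directions $e_x$ and $e_{-x}$. Let $q\in Z_0$, so that $q_2\le0$. Put $q'=q$ if $q\in Z_a$, and let $q'$ be the root otherwise. Then $q'\in Z_0\cap Z_a$ and $q'_1\ge q_1$. Hence $\ip{q}{e_x}\le q_1\cos x\le\ip{q'}{e_{-x}}$. \qed
\end{proof}

We split $\sigma=\sigma_1+\sigma_2$, where $\sigma_1\ge0$ records the last piece of the right edge before $p$. This piece has length $\ell$ and starts at $S=-\int e_w\,d\sigma_1$. It is chosen as follows.

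\emph{Case A:} the positive part of $\sigma$ has mass at least $g$ on $[0,\pi/2]$. Then $\sigma_1$ is its restriction to $[0,\pi/2]$.

\emph{Case B:} otherwise. Then the piece has length $g$, or begins at the root if the edge is too short for that.

By Lemma~\ref{side-lem}(ii), $S_2\le0$. Let $G(u)=\int V_u\,d\sigma_2$ and $j=-G'(a)$. From~(\ref{rep}),
\begin{equation}\label{G}
G(a)=F(a)+g-\ell+S_2,\qquad j=S_1-F'(a).
\end{equation}

\medskip\noindent{\bf Claim 2.} We have $\int H\,d\sigma_2\le0$, \ $j\ge0$, \ $G\le j$, \ and $\int(1+\cos(a-w))\,d\sigma_2\le0$.

\begin{proof}
If $\sigma_2\le0$, then $S$ is the root. So $G'=0$ before $\theta^*$, and $G'=\lambda_S\le0$ afterwards. All four statements follow, the first one from $\int H\,d\sigma_2=\int QG'$.

Otherwise $\sigma_2$ lives on $[\pi/2,a)$ and $\ell\ge g$. So $G(a)\le0$ by~(\ref{G}), which forces $\theta^*<a$. Let $J\ge0$ be a function such that $J/V_a$ is nondecreasing on $[\pi/2,a)$. Since $\sigma_2$ changes sign only at $\theta^*$, from positive to negative,
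\[
\int J\,d\sigma_2\le\frac{J(\theta^*)}{V_a(\theta^*)}\,G(a)\le0 .
\]
Put $x=a-w$ and $\xi=\cot(x/2)\ge0$, which increases with $w$. For $J=\sin x$, for $J=1+\cos x$, and for $J=\sin x+V_u$ with $u\ge\pi/2$, the ratios $J/V_a$ are
\[
\xi,\qquad\xi^2,\qquad\xi+\Big(\cos\frac{a-u}2-\xi\sin\frac{a-u}2\Big)_+^2 .
\]
They are nondecreasing in $\xi$. As $G=0$ on $[0,\pi/2]$, this proves the last three statements. For $J=H$ we compute
\[
H'V_a-HV_a'=\int_w^aQ(u)\big(\cos(a-u)-\cos(u-w)\big)\,du .
\]
The bracket is odd about the midpoint of $[w,a]$, and nonnegative after it. This midpoint is at least $\pi$, and $Q$ increases with $|u-\pi|$. So the integral is nonnegative. \qed
\end{proof}

By Claim~2 and~(\ref{rep}), $\Phi\le2\ell+j$. Also $-d-S_2=\int\cos(a-w)\,d\sigma_2\le-G(a)/2$, that is,
\begin{equation}\label{d}
2d\ge-|F(a)|+g-\ell-S_2 .
\end{equation}
Inserting both claims in~(\ref{E0}), we get
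\begin{equation}\label{E1}
E\ge0.185|F(a)|+0.169g-\int H\,d\sigma_1-W_1Y_1-W_2Y_2-0.0065(-F'(a))_+ .
\end{equation}
It remains to prove
\begin{equation}\label{goal}
E\ge0.002(\ell+j)+\big(0.07d-0.09F'(a)_+\big)_+ .
\end{equation}

In Case A, both coordinates of $S$ are nonpositive. We have $\ell\le|S_1|+|S_2|$ and $-F'(a)=|S_1|+j$. The point $S$ is an obstacle, and it lies in $Z_a$ because $j\ge0$. With $Y=(1-b)S+bX(a)$, inequalities~(\ref{H}) and~(\ref{E1}) give
\[
E\ge0.185|F(a)|+0.007|S_1|+(0.174b-0.0065)j+(0.11-0.141b)|S_2|+bW_2d .
\]
If $d>0$, take $b=1/2$. Otherwise take $b=1/20$ and use $2d\ge-|F(a)|-|S_1|$, which follows from~(\ref{d}). Both times we obtain~(\ref{goal}).

In Case B we have $\ell\le g$. Hence $0.169g-\int H\,d\sigma_1\ge0.005\ell$, and $2d\ge-|F(a)|$ by~(\ref{d}). Moreover, $j\le\ell-F'(a)$. With $Y=bX(a)$,
\[
E\ge0.185|F(a)|+0.005\ell-bW_1F'(a)-0.0065(-F'(a))_++bW_2d .
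\]
If $F'(a)\le0$, choose $b$ as in Case A. If $F'(a)>0$, take the better of $b=0$ and $b=1/2$. Again we obtain~(\ref{goal}). This proves Lemma~\ref{mirror-lem}. \qed

\section{Lower bound}\label{low-sec}

\begin{theorem}\label{low-theo}
There are absolute constants $c_0,\delta_0>0$ such that, for $v_c<v<v_c+\delta_0$, every trajectory that contains the fire satisfies
\[
vT\ \ge\ \rho\ \ge\ c_0\exp\frac{\kappa}{\sqrt{v-v_c}}\,.
\]
For $v\le v_c$, no trajectory contains the fire.
\end{theorem}
\begin{proof}
A trajectory of speed at most $v_c$ is also one of speed at most $v$, for every $v>v_c$. So the second statement follows from the first. By~(\ref{rhoT}), only the bound on $\rho$ needs proof.

A \emph{state} consists of a time $t\le T$, a burning fan, and two phases $\varphi^+,\varphi^-\in[N,\pi/\beta-N]$ with
\[
K^+_{\varphi^+}\ge\zeta(\varphi^+),\qquad K^-_{\varphi^-}\ge\zeta(\varphi^-).
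\]
Lemma~\ref{start-lem} provides a first state, as $\zeta(N)=2\zeta_0\le1$. Given a state, we wait until the fighter meets an edge (Lemma~\ref{meet-lem}). Both inequalities persist, by Lemma~\ref{move-lem}. By symmetry, let it be the right edge. We turn the fan until she no longer meets its right edge. By Lemma~\ref{turn-lem}, the total angle $\Delta$ lies in $[\eps,a+\eps]$, and the first inequality holds with $\varphi^+$ replaced by $\varphi^++\Delta$.

We rotate coordinates so that the new fan lives on $[0,a]$. The fighter is within $O(\eps)$ of a blocking point. So Lemmas~\ref{mirror-lem} and~\ref{size-lem} hold at her position, up to errors $O(\eps)$. Note that $R\ge1$, since $o$ is an obstacle. If $\varphi^++\Delta>\pi/\beta-N$, we stop. In this case Lemma~\ref{size-lem}(iii) gives
\begin{equation}\label{final}
2\rho\ge\zeta_0\,\frac{\mu(N)}{\mu(\pi/\beta-N)}=\zeta_0\,e^{c_v(\pi/\beta-2N)} .
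\end{equation}
Otherwise we restore the second inequality, as follows.

\smallskip\noindent\emph{Case 1: $F(a)\le\eta R/1000$, or both $F'(a)\le0$ and $20F(a)<d$.}
Lemma~\ref{mirror-lem}, Lemma~\ref{size-lem}(i) and~(\ref{pert}) give $sK^-_N\ge(0.00064\,\eta-o(1))R-O(\eps)$. Hence $K^-_N\ge\eta_1$, and we put $\varphi^-=N$.

\smallskip\noindent\emph{Case 2: otherwise.}
The fans of this sequence of turns together form one fan, whose interior misses $p$. By Lemma~\ref{side-lem}(i), its lead $F$ is first nondecreasing and then nonincreasing. It is positive at $a$. It is also positive somewhere on the old interval, because the old $K^-$ was positive. So $F>0$ on the added interval $[a-\Delta,a]$.

If $F'(u)<0$ at a point of this interval, then $F'(a)\le0$ and $F(u)\ge F(a)$. Moreover, $y(u)\ge y(a)=F(a)-d\ge-19F(a)$, so that $F(u)-y(u)\le20F(u)$. Thus the integrand in~(\ref{passive}) is at least $(c-20\Lambda-o(1))F\ge0.07F$ throughout. As $F$ is $R$-Lipschitz and $F(a)>\eta R/1000$, its integral over $[a-\Delta,a]$ is at least $R\Delta/C$. We sum~(\ref{passive}) over the turns, use $\mu(\varphi^-)/\mu(\varphi^--\Delta)\ge e^{-\Delta}$, and obtain
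\[
K^-_{\varphi^--\Delta}\ge e^{-\Delta}\zeta(\varphi^-)+2\eta_2R\Delta .
\]
By~(\ref{pert}), returning to the old phase costs only $o(1)R\Delta$. Hence
\[
K^-_{\varphi^-}\ge e^{-\Delta}\zeta(\varphi^-)+\eta_2R\Delta\ge\min\big(\zeta(\varphi^-),\,\eta_2R\big).
\]
If the minimum is $\zeta(\varphi^-)$, we keep $\varphi^-$. If not, then $K^-_N\ge\eta_2/2$ by~(\ref{pert}), and we put $\varphi^-=N$.

\smallskip
The constants $\eta_1,\eta_2$ do not depend on $\zeta_0$ or $N$. We fix $\zeta_0=\frac12\min(1,\eta_1,\eta_2/2)$. Then both cases yield a new state.

This process must stop. Indeed, if a meeting with one edge is followed by a meeting with the other, then by Lemma~\ref{size-lem}(ii) the fighter has travelled at least $\eta/2$ in between. This can happen only finitely often before time $T$. From then on she always meets the same edge, and the corresponding phase grows by at least $\eps$ each time. So we arrive at~(\ref{final}). Since $N$ and $\zeta_0$ are absolute constants, (\ref{kappa}) completes the proof. \qed
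\end{proof}

Theorems~\ref{up-theo} and~\ref{low-theo} together show that a single fighter can contain the fire if and only if $v>v_c$. Near $v_c$, no trajectory beats $\FF_v$ by more than a constant factor, either in time or in the radius of the burnt region.

\end{document}
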